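\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={16cm,23.7cm}]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\Ot}{\widetilde O}
\newcommand{\F}{\mathbb F_2}

\title{The Cost of Finding Cycles:\\ An $\widetilde\Omega(mn)$ Time-Space Lower Bound for\\ Undirected $s$-$t$ Connectivity on Jumping Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove polynomial time-space lower bounds for undirected $s$-$t$ connectivity (USTCON) on the jumping automata for graphs (JAGs) of Cook and Rackoff, with no restriction on how the pebbles are used.

Our main theorem states that a deterministic or zero-error JAG needs a time-space product of $S\cdot T=\Omega(mn/\log n)$ on graphs with $n$ vertices and $m$ edges. Quadratic bounds were previously known, from work of Beame et al., for automata with a single movable pebble. It follows that the $\Ot(n^2)$ trade-off of Kosowski cannot be made error-free in this model. For bounded-error JAGs with space $o(\log^2n/\log\log n)$ we prove a time bound of $n^{1+\Omega(1)}$. This improves the bound $n^{1+\Omega(1/\log\log n)}$ of Edmonds.

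We end with a deterministic algorithm which matches the main theorem, up to poly-logarithmic factors, on regular graphs for space between $n^2/m$ and $n$.
\end{abstract}

\section{Introduction}

An instance of \emph{undirected $s$-$t$ connectivity} (USTCON) consists of an undirected graph with $n$ vertices and $m$ edges, together with two vertices $s$ and $t$. One has to decide whether some path joins them. Depth-first search does so in time $O(m)$ and space $\Ot(n)$. The random walk of Aleliunas et al.~\cite{AKLLR} takes time $O(mn)$ and space $O(\log n)$, and errs with small probability. Work started by Broder et al.~\cite{BKRU} and completed by Feige~\cite{F} interpolates between the two, with space $S$ and time $T$ satisfying $S\cdot T=\Ot(mn)$. Kosowski~\cite{K} improved this to $T=\Ot(\max\{n^2/S,m\})$, again with bounded error, and left the optimality of this trade-off open.

All these algorithms treat vertices as opaque objects. They hold pointers to vertices, move them along edges, copy them, and test them for equality. The standard model for such algorithms is the \emph{jumping automaton for graphs} (JAG)~\cite{CR}, in which the pointers are called pebbles. Even in this model, lower bounds have stayed far behind the algorithms. Beame, Borodin, Raghavan, Ruzzo and Tompa~\cite{BBRRT} proved a quadratic trade-off when only one pebble can move. For unrestricted JAGs, Edmonds~\cite{E} showed that space $o(\log^2n/\log\log n)$ forces time $n^{1+\Omega(1/\log\log n)}$. To our knowledge, it remained possible that a deterministic JAG could solve USTCON in linear time and poly-logarithmic space.

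The main result of this paper rules this out. For every degree $3\le d\le n/20$, a deterministic or zero-error JAG for USTCON on $d$-regular graphs satisfies
\[
S\cdot T=\Omega(mn/\log n).
\]
This holds for all space bounds, and even if the automaton may put a pebble on any vertex by giving its number (Theorem~\ref{thm:main}). So depth-first search has an optimal time-space product among error-free JAGs, up to logarithmic factors, and the improvement from $mn$ to $n^2$ in~\cite{K} is possible only because errors are allowed. For dense graphs and logarithmic space, time $\Ot(n^2)$ suffices with bounded error, while $\widetilde\Omega(n^3)$ is needed without error.

Our second result concerns bounded error. A JAG with $P$ pebbles and space $S$ needs time
\[
T\ \ge\ n^{1+\varepsilon}/S^{O(P)}
\]
on graphs of bounded degree, for an absolute constant $\varepsilon>0$ (Theorem~\ref{thm:rand}). For $S=o(\log^2n/\log\log n)$ this replaces the factor $n^{o(1)}$ in the bound of Edmonds by a polynomial one. The constant $\varepsilon$ is small, and we do not determine the true exponent for bounded error. Both results are about structured models, and neither applies to algorithms which compute with the bits of vertex names.

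\subsection{Related work}

Besides the quadratic bound above, Beame et al.~\cite{BBRRT2} proved a slightly superlinear bound for automata which cannot jump. Much more is known for \emph{directed} graphs. Barnes and Edmonds~\cite{BE} obtained $ST=\Omega(n^2/\log n)$, and Edmonds, Poon and Achlioptas~\cite{EPA} obtained super-polynomial time bounds in small space. Those proofs depend on edges being one-way. Recently, Aryanfard et al.~\cite{AHKNV} proved polynomial lower bounds for \emph{dynamic} undirected connectivity in bounded space. These do not cover the static problem.

Several of our tools are borrowed. Fooling an automaton with a double cover, chosen by linear algebra, goes back to Borodin, Ruzzo and Tompa~\cite{BRT} and to~\cite{BBRRT}. Bounding the progress of a short block from every starting configuration is the method of Borodin and Cook~\cite{BC}, which Dinur~\cite{D} applied to finding many collisions in a random function. We also use edge-by-edge exposure of random regular graphs~\cite{BS}, the foldings of Stallings~\cite{St}, and node rankings of trees~\cite{IRV}. Our second result follows the recursive plan of Edmonds~\cite{E}, in which a pebble left behind is unavailable at smaller scales. Its gadget is modeled on the Schreier graphs of the groups of Grigorchuk~\cite{G}.

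\subsection{Overview of the paper}

In Section~\ref{sec:prelim} we run the automaton on two disjoint copies of a random regular graph $B$. Each meeting of two pebbles exhibits a cycle of $B$. We show that an error-free automaton cannot stop before it has exhibited $\Omega(m)$ linearly independent cycles.

\begin{itemize}
\item In Section~\ref{sec:main} we show that $\Theta(n/\log n)$ steps exhibit only $O(S)$ independent cycles. This is easy for up to $\sqrt n$ steps, because the explored subgraph is then almost a forest. Longer walks intersect themselves many times, which is a known obstacle for exposure arguments~\cite{Eb}. We must show that the automaton \emph{notices} few of these intersections. To do so we reconstruct its run by asking equality questions, ordered so that each positive answer accounts for a separate event of probability $O(1/n)$. The reconstruction is given in Appendix~A.

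\item In Section~\ref{sec:rand} we treat bounded error. We build a random path-like graph which no fixed sequence of moves is likely to cross quickly. Substituting this graph into itself gives many scales. The pebbles can help at only $O(P)$ of them, and time is lost at all the others.
\end{itemize}

Section~\ref{sec:remarks} discusses tightness, and automata which can compare vertices by order. Proofs not given in the main text are in the Appendices.

\subsection{Notation and model}

The input is a simple graph whose vertices are numbered $1,\dots,n$, with $s=1$ and $t=2$. The edges at a vertex $v$ carry distinct \emph{ports} $1,\dots,\deg(v)$. Logarithms are binary, and a tilde hides poly-logarithmic factors.

A JAG has $Q$ states and $P\ge1$ distinguishable pebbles, each starting on $s$ or on $t$. It sees its state, the degrees of the pebbled vertices, and which pebbles coincide. On this basis it halts with an answer, or \emph{walks} one pebble through a chosen port, or \emph{jumps} one pebble to the position of another. Its next state may also depend on the port by which a walking pebble arrives. An \emph{addressing JAG} may in addition \emph{place} a pebble on the vertex with a chosen number. Neither kind can read the number of a pebbled vertex. The transition function is arbitrary, and may depend on $n$ and $m$. The space is $S=P\log n+\log Q$, so there are at most $2^S$ \emph{configurations}, each consisting of a state and the pebble positions.

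In its $i$-th step the automaton may also read the $i$-th entry of a tape $\omega$ of independent random values. Its time $T$ is the maximum over inputs of the expected number of steps. It has \emph{zero error} if it never gives a wrong answer; this includes deterministic automata. It has \emph{bounded error} if it is correct with probability at least $2/3$ on each input. The landmark algorithms of~\cite{BKRU,F,K} run on bounded-error addressing JAGs.

\section{Preliminaries: Double Covers of a Random Graph}\label{sec:prelim}

Let $n$ be a sufficiently large multiple of $4$, let $3\le d\le n/20$, and put $N=n/2$ and $m=dN$. On a fixed set of $N$ vertices, choose a sequence of $d$ pairwise disjoint perfect matchings uniformly at random. Their union is a simple $d$-regular graph $B$. Edges of the $\kappa$-th matching have \emph{color} $\kappa$.

Independently, choose a uniformly random bijection $\pi:\{1,\dots,N\}\to V(B)$, and let $v_0=\pi(1)$. Form $B^+$ from $B$ by adding a \emph{hub} $o$, joined to each $\pi(k)$ by an edge of color $d+k$. The edges at any vertex of $B^+$ have distinct colors. We need only two facts about this distribution.

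\begin{lemma}\label{lem:spread}
\begin{enumerate}
\item[(i)] Let $F$ be a set of at most $N/8$ colored edges with $\Pr[F\subseteq B^+]>0$, and let $e\notin F$ be a colored edge. Then $\Pr[e\in B^+\mid F\subseteq B^+]\le 2/N$.
\item[(ii)] With probability at least $3/4$, the cycle space over $\F$ of the component of $v_0$ in $B$ has dimension at least $m/48$.
\end{enumerate}
\end{lemma}

For $\xi\in\F^{E(B)}$, let $G_\xi$ be the following graph on $V(B)\times\F$. Each edge $uv$ of $B$, of color $\kappa$, gives the two edges $\{(u,b),(v,b+\xi_{uv})\}$, $b\in\F$, with port $\kappa$ at both ends. The vertex $(\pi(k),b)$ gets number $2k-1+b$, so $s=(v_0,0)$ and $t=(v_0,1)$. The graph $G_\xi$ is simple and $d$-regular, with $n$ vertices and $m$ edges. In $G_0$ there is no $s$-$t$ path. In $G_\xi$ there is one whenever $\langle\xi,y\rangle=1$ for some cycle $y$ in the component of $v_0$.

Fix $B^+$ and $\omega$, and run an addressing JAG on $G_0$. Write $(v_i,b_i)$ for the position of pebble $i$, and give this pebble a \emph{trace} $z_i\in\F^{E(B)}$, initially zero. Walking adds to the trace the edge of $B$ that is used, jumping copies the trace of the other pebble, and placing resets it to zero. Let $W$ be the span of all the vectors $z_i+z_j$ taken at moments when $v_i=v_j$.

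\begin{lemma}\label{lem:span}
If a zero-error automaton halts in this run, then $W$ contains every cycle of the component of $v_0$ in $B$. Also, $\dim W$ is at most the number of steps.
\end{lemma}

\begin{proof}
Suppose that such a cycle $y$ is not in $W$. Choose $\xi$ orthogonal to $W$ with $\langle\xi,y\rangle=1$. We claim that the run on $G_\xi$ with the same tape has the same states and moves, with pebble $i$ at $(v_i,b_i+\langle\xi,z_i\rangle)$. Each of the three moves preserves this description of the positions. When $v_i=v_j$ we have $\langle\xi,z_i\rangle=\langle\xi,z_j\rangle$, so the same pebbles coincide in both runs. Degrees and arrival ports agree too, and the claim follows by induction. The automaton thus gives the same answer on $G_0$ and $G_\xi$, and one of these answers is wrong.

For the second statement, suppose that pebble $i$ has just moved. The traces of the other pebbles over $v_i$ already agree modulo the span obtained so far. So the step adds at most one dimension.
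\end{proof}

\section{A time-space lower bound for USTCON}\label{sec:main}

\subsection{Cycles found in a short block}

We describe a block of the computation by a simpler object, which has unlimited memory. An \emph{explorer} has $p$ pebbles on $B^+$, whose starting vertices are fixed before $B^+$ is drawn. One pebble stays on the hub, and the others never visit it. In one step, the explorer picks pebbles $i$ and $j$, possibly equal. It puts $i$ on the vertex of $j$, or on the neighbor of that vertex along a chosen color. Its choice is a function of which pebbles have coincided at each moment so far. It makes at most
\[
\tau=\Big\lfloor \frac{N}{56\log N}\Big\rfloor
\]
steps.

The traces of an explorer lie in $\F^{E(B^+)}\oplus\F^p$. Pebble $i$ starts with the $i$-th unit vector of $\F^p$, which stands for its unknown past. In a step, it receives the trace of $j$ plus the edge used, if any. The \emph{yield} of the explorer is the dimension of the span of all sums of the traces of two coinciding pebbles, over all moments. The following lemma is the core of the paper.

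\begin{lemma}\label{lem:key}
For every explorer with $p\le\tau$ pebbles and every integer $r\ge p$,
\[
\Pr[\text{the yield is at least } r+p]\ \le\ 2N^p\,2^{-r}.
\]
\end{lemma}

\subsection{From blocks to the whole computation}

Take a zero-error addressing JAG for $d$-regular graphs on $n$ vertices. We may assume $T\le mn$, so that $4T\le n^3\le2^{3S}$. Draw $B^+$ and $\omega$, and run the automaton on $G_0$. With probability at least $1/2$, it halts within $4T$ steps and the event of Lemma~\ref{lem:spread}(ii) holds. In that case Lemma~\ref{lem:span} gives
\begin{equation}\label{eq:dim}
m/48\ \le\ \dim W\ \le\ 4T .
\end{equation}
In particular $4T\ge\tau$. If $P\ge\tau$, then $S=\Omega(n)$, and \eqref{eq:dim} already gives $ST=\Omega(mn)$. So assume that $p=P+1\le\tau$.

Cut the first $4T$ steps into blocks of $\tau$ steps. Fix $\omega$, a block, and a configuration, with positions written as pairs $(v,b)$. When started from this configuration at the beginning of the block, the automaton defines an explorer. Indeed, the second coordinates of the pebbles in $G_0$ can be computed from the moves, so coincidences in $B$ determine everything the automaton sees. Placing a pebble is a step from the hub.

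Apply Lemma~\ref{lem:key} with $r=\lceil7S\rceil$. There are at most $2^{3S}$ blocks and $2^S$ configurations, and $N^p\le2^{2S}$. Hence, for each $\omega$, all these explorers have yield less than $r+p\le9S$, except with probability $2^{6S+1-r}\le1/4$. So for some $B^+$ and $\omega$ this bound on the yields holds together with \eqref{eq:dim}.

Consider a block of the resulting run. Map the $i$-th unit vector to the trace $z_i$ at the start of the block. Map the hub edges and the unit vector of the hub pebble to zero, and each edge of $B$ to itself. This linear map takes the traces of the explorer to those of the automaton. So the block adds at most $9S$ to $\dim W$, and
\[
m/48\ \le\ 9S\,\lceil 4T/\tau\rceil\ \le\ 72\,ST/\tau .
\]
This proves our main result.

\begin{theorem}\label{thm:main}
Let $n$ be a sufficiently large multiple of $4$, let $3\le d\le n/20$, and let $m=nd/2$. Every deterministic or zero-error addressing JAG which solves USTCON on $d$-regular graphs with $n$ vertices satisfies $S\cdot T=\Omega(mn/\log n)$. The implied constant is absolute.\qed
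\end{theorem}

\section{A polynomial lower bound for bounded error}\label{sec:rand}

An automaton which may err does not need to find all the cycles, so we need different graphs. In this section JAGs have no addressing.

\subsection{Lines which resist a fixed word}

A \emph{line} is a finite row of points on which three involutions $a,b_1,b_2$ act. Each of them exchanges only neighboring points, every two neighbors are exchanged by at least one of them, and $b_1,b_2$ fix both ends. A word in these three letters defines a walk from any point.

Let $f$ be a large constant integer. The line $\Lambda_0$ has two points, exchanged by $a$. To form $\Lambda_{i+1}$, lay $f$ identical copies of $\Lambda_i$ in a row, reversing every second one. At each of the $f-1$ \emph{joints}, the two adjacent points are copies of the same end of $\Lambda_i$. For each joint, choose independently and uniformly a nonempty subset of $\{b_1,b_2\}$, and let its members exchange these two points.

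Let $K=f^k$, where $k\ge1$. A \emph{zone} is a row of $K$ independent samples of $\Lambda_k$, in which the adjacent ends of consecutive samples are exchanged by $b_1$. It has $2K^2$ points. A word \emph{crosses} the zone if some contiguous subword leads from one end of the zone to the other.

\begin{lemma}\label{lem:zone}
There are absolute constants $f$ and $0<\gamma<1$ such that any fixed word of length less than $\lambda=K^{2+\gamma}/2$ crosses a random zone with probability at most $2^{-K}$.
\end{lemma}

\subsection{Exhausting the pebbles}

Fix a bounded-error JAG, and let $K$ be the least power of $f$ with $K^{\gamma/4}\ge20S$. Join $2P+1$ independent zones in a row, again by $b_1$, into a line of $\ell=2K^2(2P+1)$ points. The \emph{depth} of a zone is its index counted from the nearer end of the line, between $1$ and $P+1$.

Turn this line into a directed multigraph $\Gamma$ with an arc $v\to u(v)$ for every point $v$ and letter $u$. This arc uses a port named $(u,\mathrm{out})$ at its tail and a port named $(u,\mathrm{in})$ at its head. Add an arc from a new \emph{first terminal} to the first point, and an arc from the last point to a new \emph{second terminal}. These use a seventh port at the two end points. In total there are $3\ell+2\le20SK^2\le K^{2+\gamma/4}$ arcs.

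Let $h$ be the largest integer with $8K^{(2+\gamma/4)h}\le n$, and let $\Gamma_1,\dots,\Gamma_h$ be independent samples of $\Gamma$. Let $U_0$ be a path with three edges, whose ends are its terminals. Obtain $U_i$ from $\Gamma_i$ by replacing every arc with a copy of the same graph $U_{i-1}$, with the first terminal at the tail and the second at the head. The terminals of $U_i$ are those of $\Gamma_i$. They have degree one, and $U_i$ is a simple undirected graph of maximum degree at most $7$.

The graph $G$ consists of two disjoint copies of $U_h$, padded with isolated vertices to size $n$. Their first terminals are $s$ and $t$. The graph $G'$ has one more edge, which joins their second terminals.

For each $i$, the edges of $G$ are partitioned into copies of $U_i$, called \emph{$i$-units}. A walk \emph{traverses} a unit if it enters by the edge at one terminal and next leaves by the edge at the other. Let $D_i=3(\ell+1)^i$ be the distance between the terminals of $U_i$.

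Consider an interval of the run on $G$. The \emph{lineage} of a pebble is obtained by following it backwards in time and, whenever it has jumped, continuing with the pebble it jumped to. Thus a lineage moves only along edges. Call the interval \emph{$(i,q)$-spread} if at each of its moments some $q$ pebbles are at pairwise distance at least $D_i$.

\begin{lemma}\label{lem:scales}
For every tape $\omega$, the following holds with probability at least $9/10$ over $\Gamma_1,\dots,\Gamma_h$. For all $0\le i\le h$ and $1\le q\le P$, every $(i,q)$-spread interval within the first $n^2$ steps, during which some lineage traverses an $i$-unit, has length at least $\lambda^{\,i-1-2(P-q)}$.
\end{lemma}

Put $T_0=\lambda^{h+1-2P}$, so that $T_0\le K^{3h}\le n^2$. Every interval is $(h,1)$-spread. Hence, with probability at least $9/10$, no pebble reaches a second terminal of $U_h$ in fewer than $T_0$ steps. Until this happens, the runs on $G$ and $G'$ are identical.

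Suppose that $T<T_0/10$. On $G$, the automaton then answers ``not connected'' in fewer than $T_0$ steps with probability at least $2/3-1/10$. So it gives this wrong answer on the random graph $G'$ with probability at least $2/3-2/10>1/3$, which is impossible. Therefore $T\ge T_0/10$. Finally, $K^{2+3\gamma/4}\le\lambda\le K^3$ and $K^{(2+\gamma/4)(h+1)}>n/8$, so
\[
T_0\ \ge\ (n/8)^{1+\gamma/5}\,K^{-6P}.
\]
As $K=S^{O(1)}$, we obtain the second theorem.

\begin{theorem}\label{thm:rand}
There are absolute constants $\varepsilon,C>0$ such that every bounded-error JAG which solves USTCON on graphs with $n\ge8$ vertices and maximum degree at most $7$ satisfies $T\ge n^{1+\varepsilon}/S^{CP}$. In particular, if $S=o(\log^2n/\log\log n)$, then $T\ge n^{1+\varepsilon-o(1)}$.\qed
\end{theorem}

\section{Remarks}\label{sec:remarks}

\paragraph{Tightness of the lower bound.}
Depth-first search has $ST=O(mn\log n)$, so Theorem~\ref{thm:main} is nearly tight for large space. On denser graphs it stays nearly tight for much smaller space.

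\begin{proposition}\label{prop:upper}
For $(n/d)\log n\le k\le n$, a deterministic addressing JAG solves USTCON on $d$-regular graphs in space $O(k\log n)$ and time $O(mn\log^2n/k)$.
\end{proposition}

Ignoring poly-logarithmic factors, the optimal error-free time on regular graphs is thus $mn/S$ for all $n^2/m\le S\le n$. This is exactly the range in which the bounded-error algorithm of~\cite{K} runs in time $m$.

\paragraph{Comparing vertices by order.}
In the node-ordered JAG of Poon~\cite{P}, the vertices are linearly ordered, and the automaton sees the relative order of the pebbled vertices. There is no addressing. Lemma~\ref{lem:key} does not apply here, but a birthday estimate still shows that linear time requires linear space.

\begin{proposition}\label{prop:order}
Let $N$ and $d$ be as in Section~\ref{sec:prelim}. On graphs with $n=4N$ vertices and $m=2dN+1$ edges, a zero-error node-ordered JAG for USTCON needs time $\Omega(m\sqrt{n/S})$.
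\end{proposition}

\paragraph{Open questions.}
For bounded-error JAGs with logarithmic space on graphs of bounded degree, the exponent of the optimal running time now lies between $1+\varepsilon$ and $2$. We do not know its value. Nor do we know whether Theorem~\ref{thm:main} has an analogue for automata which can read vertex numbers.

\section*{Appendix A: Proof of Lemma~\ref{lem:key}}

We construct a deterministic \emph{observer}, which knows the strategy of the explorer but not $B^+$. It follows the run by asking equality questions. If $\rho$ of its questions are answered positively, then the yield is at most $\rho+p$. For $\rho\ge p$, we show that there are at most $(N/4)^\rho$ such sequences of answers, and that each has probability at most $(2/N)^{\rho-p}$.

\subsection*{Sketches}

A \emph{sketch} is an edge-colored multigraph $X$ whose edges are linearly ordered, and some of whose edges are \emph{marked}. It comes with a color-preserving homomorphism $\varphi:X\to B^+$, which the observer does not see. In particular, $X$ has no loops. Two distinct edges are \emph{twins} if they have the same image. We maintain two invariants:
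\begin{enumerate}
\item[(I1)] A marked edge has no earlier twin.
\item[(I2)] Every unmarked edge has an endpoint which is incident with no earlier edge. Such an endpoint is called a \emph{tip} of the edge.
\end{enumerate}
By (I2), the unmarked edges form a forest, since the last edge of a cycle has no tip. An initial segment $Y$ of the order is \emph{clean} if no marked edge of $Y$ has a twin in $Y$. The sketch is \emph{folded} if the edges at each vertex have distinct colors. We use three operations.

\paragraph{Extending.} Attach a new vertex by an unmarked edge, placed last in the order. This preserves the invariants and the value of $|E(X)|-|V(X)|$.

\paragraph{Folding.} Suppose that $e=xy$ precedes an edge $e'=xz$ of the same color. They are twins, so $\varphi(y)=\varphi(z)$, and $e'$ is unmarked by (I1). Its tip must be $z$, and so $z\ne y$. Delete $e'$ and merge $z$ with $y$. This preserves (I1) and $|E(X)|-|V(X)|$. Edges before $e'$ keep their tips, because none of these edges meets $z$. Edges after $e'$ keep theirs, because neither $y$ nor $z$ was such a tip.

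\paragraph{Gluing.} Let $Y$ be a clean initial segment, and let $x\ne y$ satisfy $\varphi(x)=\varphi(y)$. Assume that every unmarked edge outside $Y$ has a tip other than $x$ and $y$. We merge $x$ with $y$ and reorder $Y$, in either of two situations.
\begin{enumerate}
\item[(a)] No path of unmarked edges of $Y$ joins $x$ to $y$. These edges then still form a forest after merging. List them first, growing each tree outwards from one vertex, and then list the marked edges of $Y$.
\item[(b)] Such a path $R$ exists, and we know an edge $e$ of $R$ with no twin in $R$. Mark $e$. After merging, $R$ is a cycle, and the unmarked edges of $Y$ form a forest containing the path $R-e$. List this path from one end to the other, and then $e$. Next list the rest of the forest, growing outwards from $R-e$ and from one vertex of each other tree. Finally, list the previously marked edges of $Y$.
\end{enumerate}
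In both cases (I2) holds in $Y$ by construction. The old marked edges of $Y$ satisfy (I1) because $Y$ was clean. The edge $e$ satisfies it because only edges of $R$ precede it. An edge outside $Y$ has the same predecessors as before and, if unmarked, keeps a tip by our assumption. So gluing preserves both invariants. It increases $|E(X)|-|V(X)|$ by one, and marks at most one edge.

\subsection*{Finding an edge without a twin}

A \emph{ranking} of a forest assigns integers to its vertices so that every path has a unique highest vertex. A \emph{guard pair} is a pair of distinct vertices joined by a path whose highest vertex is one of its ends. A ranking restricts to any subforest, and guard pairs of the subforest are guard pairs of the forest.

A forest with $v$ vertices has a ranking with at most $v\log v$ guard pairs. To get one, give the highest value in each tree to a centroid, delete it, and recurse. Each guard pair consists of a centroid and another vertex of the tree which that centroid splits. Since the sizes halve, a vertex plays the latter role at most $\log v$ times.

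\begin{lemma}\label{lem:guard}
Let $X$ be folded, and let its unmarked forest be ranked. Let $R$ be a path in this forest whose ends are distinct and have equal images. Suppose that the ends of a proper subpath of $R$ have different images whenever they form a guard pair. Then an edge of $R$ at the highest interior vertex has no twin in $R$.
\end{lemma}

\begin{proof}
Since $B^+$ has no loops, $R$ has interior vertices. Let $z$ be the highest one. For any other vertex $w$ of $R$, the subpath from $z$ to $w$ is proper, and its highest vertex is $z$ or $w$. Hence $\varphi(w)\ne\varphi(z)$. A twin in $R$ of an edge at $z$ would therefore be incident with $z$ and have the same color. This is impossible in a folded sketch.
\end{proof}

\subsection*{The observer}

The sketch starts with no edges and with one \emph{root} for each distinct starting vertex. The images of the roots are known. The observer keeps the pebbles on $X$ so that $\varphi$ gives their true positions. To \emph{ask} $(x,y)$ means to ask whether $\varphi(x)=\varphi(y)$. A question is skipped, and treated as answered negatively, if a negative answer was already given for $x,y$ or for vertices since merged into them. All choices are made by fixed rules.

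The observer repeats the following round. Here $e_j$ is the $j$-th edge, $Y_j=\{e_1,\dots,e_j\}$, and the ranking is specified below.

\begin{enumerate}
\item For $j=1,\dots,|E(X)|$ in turn:
 \begin{enumerate}
 \item If $e_j$ is unmarked, choose a tip of it and let $x$ be its other endpoint. Ask $(x,y)$ for each endpoint $y\neq x$ of each marked edge in $Y_{j-1}$.
 \item Ask all guard pairs of the unmarked forest of $Y_j$, in order of nondecreasing distance in this forest.
 \end{enumerate}
\item Ask all pairs of distinct vertices which carry pebbles.
\item If the explorer has finished, stop. Otherwise perform its next step on $X$, extending $X$ if the required edge is missing.
\end{enumerate}

A positive answer ends the round at once. The observer glues the two vertices, folds until the sketch is folded, and begins a new round.

Let us check that gluing is allowed. Take $Y=Y_{j-1}$ in step 1(a), $Y=Y_j$ in step 1(b), and $Y=E(X)$ in step 2. The negative answers in step 1(a) show that no unmarked edge of $Y$ is a twin of an earlier marked edge; note that twins share no vertex in a folded sketch. Together with (I1), this shows that $Y$ is clean.

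Next consider the condition on tips. In step 2 it is void, and in step 1(b) both vertices meet $Y$. In step 1(a), both meet $Y_j$, so they are not tips of later edges, and the chosen tip of $e_j$ is neither $x$ nor $y$. Finally, suppose that an unmarked path in $Y$ joins the two vertices. All guard pairs on its proper subpaths have been answered negatively, so Lemma~\ref{lem:guard} supplies the edge needed in case (b).

The positive answers divide the process into \emph{phases}. At the start of a phase, the observer computes the final sketch it would reach if all further answers were negative. That sketch arises by extensions only, and does not depend on any ranking. The observer ranks its unmarked forest as above, and uses this ranking throughout the phase. Every forest considered in the phase is a subforest of the ranked one.

At most $\tau$ edges and $\tau+p\le2\tau$ vertices are ever created. Each positive answer removes a vertex, so the process ends. Whenever step 3 is reached, pebbles coincide in $X$ exactly when they coincide in $B^+$, so the explorer is followed correctly. With $\rho$ positive answers and $p_0\le p$ roots, the final sketch is clean, has a root in every component, and satisfies
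\begin{equation}\label{eq:euler}
|E(X)|-|V(X)|=\rho-p_0 .
\end{equation}

\subsection*{Counting}

\paragraph{The yield is at most $\rho+p$.}
Add to the final sketch a new vertex, joined by $p$ edges to the starting roots of the $p$ pebbles. The resulting multigraph is connected, and by \eqref{eq:euler} its cycle space has dimension $\rho-p_0+p$. Map its old edges by $\varphi$, and its $i$-th new edge to the $i$-th unit vector. Every earlier sketch maps into the final one compatibly with $\varphi$. So the trace of a pebble is always the image of a walk from the new vertex to the position of that pebble. The sum of the traces of two coinciding pebbles is then the image of a closed walk, and the claim follows.

\paragraph{There are few sequences of answers.}
Let $\rho\ge p$. We count the negative answers, leaving out skipped questions.
\begin{itemize}
\item At most $\rho$ edges are ever marked, and none of them is deleted. Each end of a marked edge is compared negatively with at most $2\tau$ vertices in the whole process. So step 1(a) gives at most $4\tau\rho$ negative answers.
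\item Each of the $\rho+1$ phases has at most $2\tau\log N$ guard pairs. So step 1(b) gives at most $4\tau\rho\log N$.
\item Two pebbles known to be apart are not compared again until one of them moves. So step 2 gives at most $p^2+\tau p\le2\tau\rho$.
\end{itemize}
For large $N$ there are thus at most $5\tau\rho\log N$ questions in total. A complete sequence of answers is determined by the positions of its $\rho$ positive answers. The number of such sequences is therefore at most
\[
\binom{\lfloor5\tau\rho\log N\rfloor}{\rho}\le(14\,\tau\log N)^\rho\le(N/4)^\rho .
\]

\paragraph{Each sequence is unlikely.}
A sequence of answers determines the final sketch $X$, with its marks and the images of its roots. Extend the unmarked forest to a maximal spanning forest $F$ of $X$. By \eqref{eq:euler}, at least $\rho-p$ edges lie outside $F$, and all of them are marked. If the sequence occurs, these edges have no twins. Their images are then distinct and lie outside $\varphi(F)$.

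Consider the vertex maps $\psi$ which are correct on the roots and have this last property. The events $\psi(F)\subseteq B^+$ are mutually exclusive, because a color-preserving homomorphism from $F$ to $B^+$ is determined by the images of the roots. Given such an event, Lemma~\ref{lem:spread}(i) shows that the images of the remaining edges all lie in $B^+$ with probability at most $(2/N)^{\rho-p}$. The lemma applies since $|E(X)|\le\tau\le N/8$. So the sequence has probability at most $(2/N)^{\rho-p}$.

Altogether, the yield is at least $r+p$ with probability at most
\[
\sum_{\rho\ge r}(N/4)^\rho(2/N)^{\rho-p}\ \le\ 2N^p\,2^{-r}.
\]
This proves Lemma~\ref{lem:key}.\qed

\section*{Appendix B: Proofs of the remaining claims}

\subsection*{Proof of Lemma~\ref{lem:spread}}

\emph{Claim (i).} For a hub edge the probability is at most $1/(N-|F|)$. Now let $e=uv$ have color $\kappa\le d$, and consider an outcome containing $F$ and $e$. Choose an ordered pair $(x,y)$ such that $xy\notin F$ is an edge of color $\kappa$, the vertex $x$ is neither $u$ nor adjacent to $u$, and $y$ is neither $v$ nor adjacent to $v$. There are at least $N-2|F|-2(d+1)\ge N/2$ choices. Replace $uv,xy$ by $ux,vy$ in color $\kappa$. This gives a valid outcome containing $F$. It determines $x$, $y$ and the original outcome. So outcomes containing $F$ are at least $N/2$ times as numerous as those containing $F$ and $e$.

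\emph{Claim (ii).} Reveal $v_0$, and follow colors $1,2,1,2,\dots$ from it. Until the walk returns to $v_0$, each step uses a new edge and reaches a new vertex. By (i), it returns within $\lfloor N/8\rfloor$ steps with probability at most $1/4$. Otherwise the component has at least $N/8$ vertices, and its cycle space has dimension at least $(d/2-1)N/8\ge m/48$.\qed

\subsection*{Proof of Lemma~\ref{lem:zone}}

We first claim that a fixed word $w$ of length less than $K^{1+\gamma}$, started at a specified end of $\Lambda_k$, visits the other end with probability at most $K^{-5}$.

The natural projection $\Lambda_{i+1}\to\Lambda_i$ commutes with all three involutions. So the projection of the walk to $\Lambda_i$ starts at a fixed end, and depends only on $w$ and $\Lambda_i$. Let $t_0=0$, and let $t_{j+1}$ be the first time after $t_j$ at which this projection is at the opposite end. Call the period from $t_j$ to $t_{j+1}$ a \emph{passage}, and let $M_i$ be the number of passages. Then $M_0\le|w|$.

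Condition on $\Lambda_i$. Number the two ends and the joints of $\Lambda_{i+1}$ as $0,\dots,f$, in order. At the times $t_j$, the walk in $\Lambda_{i+1}$ is at one of these places, and in each passage of $\Lambda_i$ it moves to an adjacent one. Passages of $\Lambda_{i+1}$ begin and end at such times. In particular, $M_{i+1}\le M_i/f$.

Let $\alpha_j\in\F^2$ give the parities of the numbers of letters $b_1$ and $b_2$ which are applied, between $t_j$ and $t_{j+1}$, while the projection is at an end of $\Lambda_i$. Describe the subset chosen at a joint by a nonzero vector $\beta\in\F^2$. A walk which is at this joint at time $t_j$ continues forwards if $\langle\alpha_j,\beta\rangle=1$, and turns back otherwise. For any fixed $\alpha_j$, it turns back with probability at least $1/3$.

Call an index $j<M_i$ \emph{quick} if some lift of the projected walk, started at time $t_j$ at an end of $\Lambda_{i+1}$, reaches the other end within $1.2f$ passages of $\Lambda_i$. Such a lift makes at most $0.1f$ backward moves. The time of its first arrival at a joint depends only on the preceding joints. So at each of the $f-1$ first arrivals it turns back with conditional probability at least $1/3$. By the Chernoff bound, $j$ is quick with probability $e^{-\Omega(f)}$.

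By Markov's inequality, at most $M_i/(20f)$ indices are quick, except with probability $\eta=20f\,e^{-\Omega(f)}$. Every passage of $\Lambda_{i+1}$ either starts at a quick index or lasts more than $1.2f$ passages of $\Lambda_i$. Hence, except with conditional probability $\eta$,
\[
M_{i+1}\ \le\ \frac{M_i}{20f}+\frac{M_i}{1.2f}\ \le\ 0.9\,\frac{M_i}{f}.
\]
Choose $f\ge4$ so large that $2\sqrt\eta\le f^{-5}$, and define $\gamma$ by $f^{-\gamma}=\sqrt{0.9}$. The displayed bound fails for at least $k/2$ values of $i$ with probability at most $2^k\eta^{k/2}\le K^{-5}$. Otherwise $M_k\le|w|K^{-1-\gamma}<1$. This proves the claim.

Now let $w$ be a word of length less than $\lambda$. If it crosses a zone, then it has $K$ disjoint subwords, each leading through one sample of $\Lambda_k$ without leaving it. At least half of them are shorter than $K^{1+\gamma}$. By the claim and a union bound over starting positions and ends, a given sample admits such a short subword with probability at most $2\lambda K^{-5}\le1/16$. These events are independent for different samples. So $w$ crosses the zone with probability at most $2^K16^{-K/2}=2^{-K}$.\qed

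\subsection*{Proof of Lemma~\ref{lem:scales}}

\paragraph{Distances.}
By induction on $i$, every vertex of $U_i$ is within $D_{i-1}+D_i/2\le D_i$ of one terminal, and hence within $2D_i$ of both. A walk which traverses no $i$-unit visits at most one terminal of an $i$-unit. Therefore:
\begin{equation}\label{eq:far}
\text{a walk whose ends are more than $4D_i$ apart traverses an $i$-unit.}
\end{equation}

Fix $i\ge2$. For a vertex in the interior of an $(i-1)$-unit, its \emph{local position} consists of the vertex of $U_{i-1}$ which it copies and the ordered pair of ports by which the unit is attached. All terminals of $(i-1)$-units share one further local position. Then:
\begin{equation}\label{eq:local}
\text{distinct vertices with the same local position are at least $D_{i-1}$ apart.}
\end{equation}
This is clear for terminals. For interior vertices, a shorter path would pass directly from one unit to another through a common terminal. It cannot leave one unit and enter the other at corresponding terminals, since the two units would then use the same port. So its two parts together form a walk between the terminals of $U_{i-1}$, which has length at least $D_{i-1}$.

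\paragraph{Intervals which do not depend on a zone.}
Put $D=D_{i-2}$. A lineage \emph{crosses} a zone of $\Gamma_i$ if it goes from one end of a copy of that zone to the other, staying on its points and on the units between them. Let $Z$ be a zone of $\Gamma_i$ of depth $j\ge2$. Call an interval \emph{blind to $Z$} if the following hold in it:
\begin{enumerate}
\item[(B1)] Two lineages which start more than $10D$ apart never meet. Two which start at most $10D$ apart stay less than $19D$ apart.
\item[(B2)] No lineage crosses a zone of $\Gamma_i$ of depth $j-1$.
\end{enumerate}

Name each arc by its tail and letter, and each vertex of $G$ by the nested arcs containing it and its place inside the innermost one. These names do not depend on the random choices. The \emph{description} of an interval with a chosen lineage consists of its first and last times, its initial configuration, one bit for each pair of pebbles telling whether they start at most $10D$ apart, and the final pebble of the lineage.

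We claim that in an interval blind to $Z$, all moves can be computed from the description, the tape $\omega$, and the random choices made outside $Z$.

Call a pebble \emph{lost} once its lineage has been on a copy of a point of $Z$, or in the interior of an $(i-1)$-unit whose arc leaves such a point. Until then we can track its exact position, because the edges it can take do not depend on the choices in $Z$. For a lost pebble we track only the local position. By (B2), its lineage cannot reach an end point of the line of $\Gamma_i$. So every terminal of an $(i-1)$-unit which it visits has degree $6$. At such a terminal, each port leads into a unit with a known letter and orientation, and the local position can be updated.

This gives all degrees and arrival ports. Since $19D\le D_{i-1}$, conditions (B1) and \eqref{eq:local} show that two pebbles coincide exactly when their lineages started at most $10D$ apart and their local positions agree. So all observations of the automaton are known, and the claim follows.

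In particular, we can compute the word formed by the letters of the $(i-1)$-units traversed by the chosen lineage. Apply this computation to every possible description, returning the empty word if it breaks down. Each description then gives a word which is independent of the choices in $Z$. Since $P$, $h$ and $\log n$ are at most $S$, there are at most $2^{10S^2}$ choices of $i$, $Z$ and a description within the first $n^2$ steps. Also $K\ge(20S)^4$. By Lemma~\ref{lem:zone}, with probability at least $9/10$, none of these words of length less than $\lambda$ crosses its zone.

Traversing the unit of an arc with letter $u$, in either direction, takes a point $v$ to $u(v)$. So on this event, for all $i$ and $Z$:
\begin{quote}
$(*)$ If a lineage crosses $Z$, and the interval of that crossing is blind to $Z$, then the lineage makes at least $\lambda$ traversals of $(i-1)$-units during it.
\end{quote}

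\paragraph{The induction.}
Assume $(*)$, and use induction on $i$. For $i\le1$ the claimed bound is at most $1$. Let $i\ge2$, and suppose that an interval $I$ as in the lemma is shorter than $L=\lambda^{i-1-2(P-q)}$.

We first show that every subinterval of $I$ satisfies (B1). The distance between two lineages changes by at most one per step. So a violation gives a subinterval $I'$ in which this distance stays in $[D,19D]$ and changes by $9D$. By \eqref{eq:far}, one of the two lineages traverses an $(i-2)$-unit in $I'$. At any moment of $I'$, take $q$ pebbles at pairwise distance at least $D_i$. Since $D_i>21D$, at most one of them is closer than $D$ to either of the two lineages. Drop that one, and add the two pebbles of the lineages. This shows that $I'$ is $(i-2,q+1)$-spread, and in particular that $q<P$. By induction, $I'$ has length at least $\lambda^{i-3-2(P-q-1)}=L$, a contradiction.

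Next we obtain (B2). The lineage which traverses an $i$-unit crosses the zone of depth $P+1$, in some interval $I_{P+1}\subseteq I$. Given $I_j$ with $j\ge2$, if some lineage crosses a zone of depth $j-1$ during $I_j$, let $I_{j-1}\subseteq I_j$ be the interval of that crossing. This process cannot reach $I_1$. Otherwise, at a moment of $I_1$, there would be pebbles in zones of $P+1$ different depths.

So for some $j\ge2$, the interval $I_j$ is the interval of a crossing of a zone of depth $j$, and is blind to that zone. By $(*)$, it contains at least $\lambda$ successive traversals of $(i-1)$-units. Each takes place in an $(i-1,q)$-spread interval, and by induction takes at least $L/\lambda$ steps. Hence $I$ has length at least $L$, a contradiction.\qed

\subsection*{Proof of Proposition~\ref{prop:upper}}

We first build a dominating set of \emph{centers}, keeping a pebble on each. Make passes over the vertices with thresholds $\theta=d+1,(d+1)/2,\dots$, ending with the first $\theta\le1$. A vertex becomes a center if its closed neighborhood contains at least $\theta$ undominated vertices. After such a pass, double counting shows that fewer than $n\theta/(d+1)$ vertices are undominated. So each pass adds at most $2n/(d+1)$ centers, and we end with a dominating set of size $O((n/d)\log n)=O(k)$.

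A \emph{sweep} moves one pebble over the closed neighborhoods of all centers, in $O(n\log n)$ steps. It tells us, for every pebbled vertex, the first center which dominates it, if there is one. To perform a pass, list the closed neighborhoods of the vertices $1,\dots,n$ in order. Pebble the entries of this list in batches of $k$, with one sweep per batch. When a center is added, visit its neighborhood to update the current batch. A pass takes $O((m/k)\,n\log n)$ steps, and there are $O(\log n)$ passes.

In one more pass, pebble both ends of the edges, $k$ edges at a time. For each edge, merge the classes of the first centers dominating its two ends. The partition of the centers is kept in the state, using $O(k\log n)$ bits. At the end, $s$ and $t$ are connected exactly when their first dominating centers are in the same class.\qed

\subsection*{Proof of Proposition~\ref{prop:order}}

Take two copies of $G_\xi$. Let $s$ and $t$ be their vertices $(v_0,0)$, and join their vertices $(v_0,1)$ by an edge. Order the vertices by copy, then by a fixed order on $V(B)$, then by second coordinate. The vertices $s$ and $t$ are connected exactly when $(v_0,0)$ and $(v_0,1)$ are connected in $G_\xi$.

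Define $W$ from the run for $\xi=0$, projecting both copies to $B$ and adding a motionless pebble at $v_0$ with trace zero. For $\xi$ orthogonal to $W$, the same moves give pebble $i$ the second coordinate $\langle\xi,z_i\rangle$. Pebbles over the same vertex of $B$ then have equal second coordinates, and no pebble visits $(v_0,1)$. So the observations are unchanged, and Lemma~\ref{lem:span} and \eqref{eq:dim} hold as before, with $dN$ in place of $m$.

Put $r=\lceil7S\rceil$ and $p=P+1$. If $r>N/30$, the bound $T=\Omega(m)$ suffices. Otherwise use blocks of length $\tau'=\lfloor\sqrt{rN/22}\rfloor$, so that $p\le\tau'\le N/16$. Fix the tape, a block and a starting configuration. Let $\rho$ count the steps which use a new edge of $B$ and arrive at a vertex already seen in the block. By Lemma~\ref{lem:spread}(i), each step does so with conditional probability at most $4\tau'/N$. Hence
\[
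\Pr[\rho\ge r]\le\binom{\tau'}{r}(4\tau'/N)^r\le2^{-r}.
\]
The explored subgraph satisfies \eqref{eq:euler}, so the yield is at most $\rho+p$, as in Appendix~A. The union bound of Section~\ref{sec:main} now gives $ST=\Omega(m\tau')$, that is, $T=\Omega(m\sqrt{n/S})$.\qed

\end{document}
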